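\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BMO}{\ensuremath{\mathrm{BMO}}}
\newcommand{\AK}{\ensuremath{\mathrm{AK}}}
\newcommand{\Leb}[1]{\mathrm L_{#1}}
\newcommand{\Har}[1]{\mathrm H_{#1}}
\newcommand{\T}{\mathbb T}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[K-closedness without fixed points]
{On K-closedness and BMO-regularity\\ for Hardy-type spaces:\\
a proof without fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of arXiv:1409.3871 asserts that, for Banach lattices $X$, $Y$
on $\T\times\Omega$ with discrete $\Omega$, the couple $(X_A,Y_A)$ is K-closed
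in $(X,Y)$ exactly when $(X,Y)$ is BMO-regular. As its author later found, this
is false: BMO-regularity has to be required of the couple
$((X,Y)_{\alpha,p},(X,Y)_{\beta,q})$ instead. We verify a counterexample and
give a short proof of the corrected theorem, valid for every $\sigma$-finite
$\Omega$. The proof rests on the Hahn--Banach theorem and Lozanovsky's
factorization. It uses no fixed point theorem and no complex interpolation.
\end{abstract}

\maketitle

\section{Description of the main results}

Let $m$ be the normalized Lebesgue measure on the circle $\T$, and let
$(\Omega,\mu)$ be a $\sigma$-finite measure space. By a \emph{lattice} we mean
a complex Banach ideal space of measurable functions on $\T\times\Omega$ with
full support. A measurable function $f$ is called \emph{analytic} if
$f(\cdot,\omega)$ lies in the Smirnov class $\mathrm N^+$ for a.e.\ $\omega$.
The analytic elements of a lattice $X$ form the \emph{Hardy-type space} $X_A$.

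The \emph{Fatou property} means that the closed unit ball $B_X$ is closed under
convergence a.e. \emph{Property $(*)$} means that every nonzero $f\in X$ has a
majorant $u\ge|f|$ of comparable norm with $\log u(\cdot,\omega)\in\Leb1$ for
a.e.\ $\omega$. For a real measurable function $\varphi$ we use the seminorm
$$
\|\varphi\|_*=\operatorname*{ess\,sup}_{\omega}\ \sup_I\frac1{m(I)^2}
\int_I\int_I|\varphi(x,\omega)-\varphi(y,\omega)|\,dm(x)\,dm(y),
$$
where $I$ runs over all arcs. It is finite exactly when
$\varphi(\cdot,\omega)\in\BMO$ uniformly in a.e.\ $\omega$.

\begin{definition}
A couple $(X,Y)$ is \emph{\AK-stable} with constant $c\ge1$ if, whenever
$f\in X$, $g\in Y$ and $f+g\in X_A+Y_A$, one can write $f+g=f_1+g_1$ with
analytic $f_1$, $g_1$ such that $\|f_1\|_X\le c\|f\|_X$ and
$\|g_1\|_Y\le c\|g\|_Y$. It is \emph{boundedly \AK-stable} with constant $c$ if
for all $f\in X$ and $g\in Y$ there is an analytic $U$ such that
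$$
|U|\le c,\qquad \|gU\|_X\le c\|f\|_X,\qquad \|f(1-U)\|_Y\le c\|g\|_Y.
$$
\end{definition}

\begin{definition}
A couple $(X,Y)$ is \emph{\BMO-regular} if there is a constant $C$ such that
any $f$, $g$ with $\|f\|_X=\|g\|_Y=1$ have majorants $u\ge|f|$, $v\ge|g|$ for
which $\|u\|_X$, $\|v\|_Y$ and $\|\log(v/u)\|_*$ are at most $C$.
\end{definition}

The main result of D.~V.~Rutsky's paper \cite{R14}, Theorem~5 there, says that
\AK-stability and \BMO-regularity are equivalent if $\Omega$ is discrete and
both lattices have the Fatou property and property $(*)$. \emph{That statement
is false, so it cannot be proved as it stands.} Rutsky himself found this out
and gave counterexamples in \cite[\S2]{R18}. Here is a variant of them.

\begin{proposition}\label{example}
Let $\Omega$ be a point, identify $\T$ with $(-\pi,\pi]$, and let
$$
X=\Leb\infty,\qquad Y=\{g\in\Leb{2,\infty}\mid g\chi_{(0,\pi)}\in\Leb2\}.
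$$
These lattices have the Fatou property and property $(*)$. The couple $(X,Y)$
is \AK-stable, but it is not \BMO-regular.
\end{proposition}

We verify this in Section~\ref{s:example}. What the fixed point argument of
\cite{R14} does establish is the discrete case of the following theorem, which
we prove in half a page in Section~\ref{s:bounded}.

\begin{theorem}\label{bounded}
Let $X$ and $Y$ be lattices with the Fatou property and property $(*)$. If
$(X,Y)$ is \AK-stable with constant $c$, then it is boundedly \AK-stable with
constant $3c$.
\end{theorem}

The amount of \BMO-regularity that \AK-stability really implies is described
by level sets.

\begin{definition}
A couple $(X,Y)$ is \emph{level \BMO-regular} if there is a constant $C$ such
that for any $f$, $g$ with $\|f\|_X=\|g\|_Y=1$ some real function $\varphi$
satisfies $\|\varphi\|_*\le C$ and
\begin{equation}\label{level}
\|g\chi_{\{\varphi\le s\}}\|_X\le Ce^{s},\qquad
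\|f\chi_{\{\varphi>s\}}\|_Y\le Ce^{-s}\qquad(s\in\mathbb R).
\end{equation}
\end{definition}

Every \BMO-regular couple is level \BMO-regular: take $\varphi=\log(v/u)$.
We can now state the corrected theorem.

\begin{theorem}\label{main}
Let $X$ and $Y$ be lattices on $\T\times\Omega$ with the Fatou property and
property $(*)$. Fix $0<\theta<1$, $0<\alpha<\beta<1$ and
$1\le p,q,r\le\infty$. Then each of these conditions implies the others:
\begin{enumerate}
\item[(a)] $(X,Y)$ is \AK-stable;
\item[(b)] $(X,Y)$ is boundedly \AK-stable;
\item[(c)] $(X_A,Y_A)_{\theta,r}=[(X,Y)_{\theta,r}]_A$ with equivalent norms;
\item[(d)] $(X,Y)$ is level \BMO-regular;
\item[(e)] the couple $((X,Y)_{\alpha,p},(X,Y)_{\beta,q})$ is \BMO-regular.
\end{enumerate}
In particular, they all hold if $(X,Y)$ is \BMO-regular.
\end{theorem}

The last sentence is the true half of \cite[Theorem~5]{R14}. For discrete
$\Omega$ the equivalence of (a), (b), (c) and (e) is due to Rutsky
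\cite{R14,R18}. The contribution here is the proof, given in
Section~\ref{s:main}, which also makes discreteness unnecessary.

\section{Historical remarks}

\BMO-regularity goes back to N.~Kalton \cite{Ka}, who used it to characterize
the stability of complex interpolation for Hardy-type subspaces of
superreflexive lattices. S.~V.~Kisliakov \cite{Ki} proved that it implies
\AK-stability. Bounded \AK-stability was introduced in \cite{R10}. In
\cite{R14} it was deduced from \AK-stability by means of Powers's fixed point
theorem for compositions of acyclic maps, following a scheme from \cite{KR}.
The remaining step to \BMO-regularity was quoted from \cite{R13}, where it
depends on a false reiteration formula for three lattices; see
\cite[\S1]{R18}.

The closest earlier result is \cite[Theorem~2.7]{R18}, where the property in
(e) appears as one of the forms of \emph{weak-type} \BMO-regularity; see also
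\cite{R19,R22}. Its proof combines Powers's theorem, Kalton's theorem and the
structure theory of \BMO-regular lattices, and it needs $\Omega$ to be
discrete. For arbitrary $\Omega$, \cite[Theorem~2.8]{R18} covers the cases
where $Y=\Leb\infty$ or $X'Y$ is a Banach lattice. None of these results is
used below. Their place is taken by a single separation argument,
Lemma~\ref{separation}, which is applied twice.

Several ideas are borrowed. Passing from weighted integral estimates to uniform
ones by a minimax argument is a known device; E.~Amar \cite{Am} applied it to
the corona problem. The analytic cut-off functions in Lemma~\ref{cutoff} are of
the kind used in \cite{Ki}. Lemmas~\ref{split} and~\ref{pieces} are a variant
of the fact that the K-functional of a couple of lattices is computed, up to a
constant, by an increasing family of sets \cite{CN,CK}. Finally, comparing two
almost optimal decompositions by summing their differences, as in
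\eqref{compare}, is the basic step of the commutator estimates of B.~Jawerth,
R.~Rochberg and G.~Weiss \cite{JRW}.

\section{Preparations}

Replacing $\mu$ by an equivalent measure, we assume that $\mu(\Omega)=1$.
Unless stated otherwise, integrals and the spaces $\Leb p$ refer to
$m\times\mu$. Constants implied by $\lesssim$ depend only on the interpolation
parameters and on the constants in the hypotheses.

A convex, uniformly bounded, closed subset of $\Leb1$ is weakly compact. By
Smirnov's theorem, a function in $\Leb1$ is analytic exactly when its Fourier
coefficients of negative index in the first variable vanish. Such functions
therefore form a closed subspace $\Har1$ of $\Leb1$.

If $X$ and $Y$ have property $(*)$, we fix $\sigma\in B_X\cap B_Y$ with
$\log\sigma(\cdot,\omega)\in\Leb1(\T)$ for a.e.\ $\omega$; a multiple of the
minimum of two majorants will do. For $u\in X+Y$ and $\varepsilon>0$, property
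$(*)$ shows that $\log(|u|+\varepsilon\sigma)$ is integrable in the first
variable. So $|u|+\varepsilon\sigma=|O|$ for an outer function $O$, and both
$O$ and $1/O$ are analytic.

Let $Z'$ denote the K\"othe dual of a lattice $Z$. Lozanovsky's theorem
\cite{Lo} states that, given $\varepsilon>0$, every $\rho\in\Leb1$ factors as
$\rho=zz'$ with $z\in B_Z$ and $\|z'\|_{Z'}\le\|\rho\|_1+\varepsilon$. Taking
$\rho=1$ shows that $Z'$ contains a strictly positive function.

\begin{lemma}\label{separation}
Let $Z$ be a lattice, and let $\mathcal D$ be a convex set of measurable
functions such that $\mathcal D\cap\Leb1$ is closed in $\Leb1$. Suppose that
for every $z\in B_Z$ there is $d\in\mathcal D$ with $\|zd\|_Z\le C$. Then some
$d\in\mathcal D$ satisfies $|d|\le C$ a.e.
\end{lemma}

To see this, take $h\in\Leb\infty$ and $\varepsilon>0$, and factor
$|h|+\varepsilon=zz'$ as above. The function $d$ corresponding to $z$ satisfies
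$$
\int|d|\,(|h|+\varepsilon)\le\|zd\|_Z\|z'\|_{Z'}\le C(\|h\|_1+2\varepsilon).
$$
In particular $d\in\Leb1$. With $\mathcal B=\{b\mid |b|\le C\}$ we obtain
$$
\inf_{d\in\mathcal D\cap\Leb1}\operatorname{Re}\int dh\le C\|h\|_1
=\max_{b\in\mathcal B}\operatorname{Re}\int bh .
$$
Thus no functional on $\Leb1$ strictly separates the closed convex set
$\mathcal D\cap\Leb1$ from the weakly compact convex set $\mathcal B$. By the
Hahn--Banach theorem these sets meet, which proves the lemma.

\medskip
We need two classical facts about \BMO\ \cite[Chapter~VI]{Ga}. The first is
that conjugation is bounded from $\Leb\infty(\T)$ to \BMO. If $\varphi$ is
real, $\Phi\in\Har1$ and $|\varphi-\Phi|\le C$, then
$|\operatorname{Im}\Phi|\le C$, so $\|\operatorname{Re}\Phi\|_*\lesssim C$.
Hence
\begin{equation}\label{bmo}
\|\varphi\|_*\lesssim\|\varphi-\Phi\|_\infty\qquad(\Phi\in\Har1).
\end{equation}
The second is Fefferman's inequality
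$|\int_\T\psi h\,dm|\lesssim\|\psi\|_{\BMO}\|h\|_1$ for analytic polynomials
$h$ with $h(0)=0$. It gives a converse to \eqref{bmo}: if
$\|\varphi\|_*<\infty$, there is a measurable $\Phi$ such that
\begin{equation}\label{fefferman}
\Phi(\cdot,\omega)\in\Har1(\T)\ \text{ for a.e.\ }\omega,\qquad
\|\varphi-\Phi\|_\infty\lesssim\|\varphi\|_* .
\end{equation}
Indeed, the functional $h\mapsto\int_\Omega(\int_\T\varphi h\,dm)\,d\mu$ is
$\Leb1$-bounded on finite sums $h=\sum_{n\ge1}c_n(\omega)\zeta^n$ with bounded
$c_n$. Represent a Hahn--Banach extension of it by $b\in\Leb\infty$ and put
$\Phi=\varphi-b$.

From real interpolation we use only textbook facts \cite[\S\S3.1--3.5]{BL}. Let
$$
K(t,u)=\inf_{u=f+g}(\|f\|_X+t\|g\|_Y),\qquad J(t,u)=\max(\|u\|_X,t\|u\|_Y);
$$
the couple is indicated when it is not $(X,Y)$. For any Banach couple and any
fixed $a>1$,
\begin{gather}
\|u\|_{(X,Y)_{\theta,r}}\asymp
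\bigl\|\{a^{-k\theta}K(a^k,u)\}_{k\in\mathbb Z}\bigr\|_{l^r},\label{K}\\
\Bigl\|\sum_k u_k\Bigr\|_{(X,Y)_{\theta,r}}\lesssim
\bigl\|\{a^{-k\theta}J(a^k,u_k)\}_{k\in\mathbb Z}\bigr\|_{l^r}.\label{J}
\end{gather}
Formula \eqref{K} does not require completeness. The reiteration theorem states
that $((X,Y)_{\alpha,p},(X,Y)_{\beta,q})_{\theta,r}=(X,Y)_{\gamma,r}$ with
equivalent norms, where $\gamma=(1-\theta)\alpha+\theta\beta$.

The next lemma contains the easy implications of Theorem~\ref{main}.

\begin{lemma}\label{cutoff}
For an arbitrary couple of lattices, {\rm(d)} implies {\rm(b)}, and {\rm(b)}
implies {\rm(a)} and {\rm(c)}.
\end{lemma}

Assume (d). If $f=0$ or $g=0$, then $U=0$ or $U=1$ works in (b). Otherwise let
$e^s=\|f\|_X/\|g\|_Y$, and choose $\varphi$ as in \eqref{level} for the
normalized $f$ and $g$. By \eqref{fefferman} there are a positive integer
$n\lesssim1$ and a function $\Phi$ with sections in $\Har1(\T)$ such that
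$|\varphi-s-\Phi|\le n$. By the Poisson formula $|\operatorname{Im}\Phi|\le n$
in the disc, so $W=e^{\Phi/n}$ has positive real part there. Hence $V=1/(1+W)$
is analytic, $|V|\le\min(1,|W|^{-1})$ and $|1-V|\le\min(1,|W|)$. Put
$$
U=1-(1-V^{2n})^{2n}.
$$
As polynomials in $V$, the functions $U$ and $1-U$ are divisible by $V^{2n}$
and $(1-V)^{2n}$ respectively. Since $|W|^n\asymp e^{\varphi-s}$, we get
\begin{align*}
|U|&\lesssim\min(1,e^{2(s-\varphi)})
\lesssim\sum_{j\ge0}e^{-2j}\chi_{\{\varphi\le s+j\}},\\
|1-U|&\lesssim\min(1,e^{2(\varphi-s)})
\lesssim\sum_{j\ge0}e^{-2j}\chi_{\{\varphi>s-j\}}.
\end{align*}
By \eqref{level}, $\|gU\|_X\lesssim e^s\|g\|_Y=\|f\|_X$ and
$\|f(1-U)\|_Y\lesssim e^{-s}\|f\|_X=\|g\|_Y$. This is (b).

Now assume (b), and let $H=f+g$ be analytic. Then $\|UH\|_X\lesssim\|f\|_X$ and
$\|(1-U)H\|_Y\lesssim\|g\|_Y$, which gives (a). It also gives
$K(t,H;X_A,Y_A)\asymp K(t,H)$ for all $H\in(X+Y)_A$, and (c) follows.

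\section{Proof of Theorem \ref{bounded}}\label{s:bounded}

Multiplying either norm by a constant affects neither the hypothesis nor the
conclusion. So it is enough to find $U$ when $\|f\|_X=\|g\|_Y=1$. Let
$Z=X\cap Y$ with the maximum of the two norms. For $n\ge1$ put
$a_n=\min(|f|+|g|,n\sigma)$ and
$$
\mathcal D_n=\{U\text{ analytic}\mid\|a_nU\|_X\le3c,\ \|a_n(1-U)\|_Y\le c\}.
$$
This set is convex, and $\mathcal D_n\cap\Leb1$ is closed by the Fatou
property.

Given $z\in B_Z$, let $O$ be outer with $|O|=a_n+|z|+\sigma$. Then $O\in X_A$.
Since $|O|\le(|f|+|z|+\sigma)+|g|$, we also have $O\in3B_X+B_Y$. Apply
\AK-stability and write the resulting analytic summands as $OU$ and $O(1-U)$.
Then $U$ is analytic and
$$
\|OU\|_X\le3c,\qquad\|O(1-U)\|_Y\le c .
$$
It follows that $U\in\mathcal D_n$, $\|zU\|_X\le3c$ and
$\|zU\|_Y\le1+c\le3c$.

By Lemma~\ref{separation}, each of the sets
$\{U\in\mathcal D_n\mid|U|\le3c\}$ is nonempty. They decrease and are weakly
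compact in $\Leb1$, so they have a common element $U$. Since
$a_n\uparrow|f|+|g|$, the Fatou property yields $\|gU\|_X\le3c$ and
$\|f(1-U)\|_Y\le c$. Theorem~\ref{bounded} is proved.

\section{Proof of Theorem \ref{main}}\label{s:main}

We first restate \eqref{level} in a form that is convex in $\varphi$ and lets
$f$ and $g$ depend on the level. An \emph{array} is a sequence of pairs
$(f_k,g_k)\in B_X\times B_Y$, $k\in\mathbb Z$. A real measurable function
$\varphi$ \emph{splits} the array with constant $C$ if for all $k$
\begin{equation}\label{splitting}
\|g_k\,(k-\varphi)_+\|_X\le Ce^{k},\qquad
\|f_k\,(\varphi-k)_+\|_Y\le Ce^{-k}.
\end{equation}
Two arrays can be \emph{merged} by averaging the moduli of their entries. A
function that splits the merged array with constant $C$ splits both of them
with constant $2C$.

\begin{lemma}\label{split}
Every array is split with constant $10$ by some function $\varphi$.
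\end{lemma}

For the proof, put
$$
\tilde f_k=\sigma+\sum_je^{-|j-k|/4}|f_j|,\qquad
\tilde g_k=\sigma+\sum_je^{-|j-k|/4}|g_j|,\qquad
\rho_k=e^k\tilde f_k/\tilde g_k .
$$
Then $\|\tilde f_k\|_X\le10$ and $\|\tilde g_k\|_Y\le10$. When $k$ increases by
$1$, both functions change by a factor of at most $e^{1/4}$, so
$\rho_{k+1}\ge e^{1/2}\rho_k$. For $k\ge j$ this gives
$$
\rho_k+1/\rho_j\ge2\sqrt{\rho_k/\rho_j}\ge2e^{(k-j)/4}\ge k-j .
$$
Hence $k-\rho_k\le j+1/\rho_j$ for all $k$ and $j$, the case $k<j$ being
trivial. Thus $\varphi=\sup_k(k-\rho_k)$ is finite and satisfies
$(k-\varphi)_+\le\rho_k$ and $(\varphi-k)_+\le1/\rho_k$. Consequently
$|g_k|(k-\varphi)_+\le e^k\tilde f_k$ and
$|f_k|(\varphi-k)_+\le e^{-k}\tilde g_k$, as required.

\medskip
By the definition of $K$, for every nonzero $u\in X+Y$ we can choose an array,
called an \emph{array of $u$}, such that
\begin{equation}\label{arrayof}
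u=2K(e^k,u)\,(f_k+e^{-k}g_k)\qquad(k\in\mathbb Z).
\end{equation}

\begin{lemma}\label{pieces}
If $\varphi$ splits an array of $u$ with constant $C$, then the sets
$A_k=\{k\le\varphi<k+1\}$ satisfy
$J(e^k,u\chi_{A_k})\le2e^2(1+C)K(e^k,u)$.
\end{lemma}

Indeed, on $A_k$ both $k+2-\varphi$ and $\varphi-(k-1)$ are at least $1$. So
\eqref{splitting} and \eqref{arrayof}, taken at the indices $k+2$ and $k-1$,
give
\begin{align*}
\|u\chi_{A_k}\|_X&\le2(1+C)K(e^{k+2},u),\\
\|u\chi_{A_k}\|_Y&\le2(1+C)e^{1-k}K(e^{k-1},u).
\end{align*}
It remains to recall that $K(t,u)$ is nondecreasing and $K(t,u)/t$ is
nonincreasing.

\medskip
The main step is to show that the splitting function can be found in \BMO.

\begin{proposition}\label{key}
Let $X$ and $Y$ be as in Theorem~\ref{main}, and let $(E,F)$ be either $(X,Y)$
or $((X,Y)_{\alpha,p},(X,Y)_{\beta,q})$. If $(E,F)$ satisfies condition
{\rm(c)}, then $(X,Y)$ has the following property.
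\begin{enumerate}
\item[(S)] There is a constant $C$ such that every array is split with constant
$C$ by some $\varphi$ with $\|\varphi\|_*\le C$.
\end{enumerate}
\end{proposition}

In the case $(E,F)=(X,Y)$ we put $\alpha=0$ and $\beta=1$ for the duration of
the proof. Let $\gamma=(1-\theta)\alpha+\theta\beta$ and
$Z=(E,F)_{\theta,r}=(X,Y)_{\gamma,r}$. In both cases
\begin{equation}\label{classJ}
\|u\|_E\lesssim e^{-\alpha j}J(e^j,u),\qquad
\|u\|_F\lesssim e^{-\beta j}J(e^j,u),
\end{equation}
either trivially or by \eqref{J} with a single term.

Fix an array $(f_k,g_k)$. After merging it with the constant array
$(\sigma,\sigma)$ we may assume that $f_0,g_0\ge\sigma/2$. For an integer
$N\ge1$, let $\mathcal A_N$ be the set of real functions $\varphi$ with
$|\varphi|\le N$ that satisfy \eqref{splitting} with $C=20$ for $|k|\le N$.
This set is convex, and it is closed in $\Leb1$ by the Fatou property, so it is
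weakly compact. We will apply Lemma~\ref{separation} to the convex set
$$
\mathcal D=\{\varphi-\Phi\mid\varphi\in\mathcal A_N,\ \Phi\text{ analytic}\}.
$$
Its intersection with $\Leb1$ is $\mathcal A_N-\Har1$, which is closed, being
the sum of a weakly compact set and a closed subspace.

Let $z\in B_Z$, and let $O$ be outer with $|O|=|z|+\sigma/\|\sigma\|_Z$, so
that $\|O\|_Z\le2$. Put $t_k=e^{(\beta-\alpha)k}$, and for a measurable
function $V$ write
$$
\Delta_k(V)=t_k^{-\theta}\bigl(\|OV\|_E+t_k\|O(1-V)\|_F\bigr).
$$
We compare two families of decompositions of $O$.

The first family is analytic. By (c) and \eqref{K}, the sequence
$t_k^{-\theta}K(t_k,O;E_A,F_A)$ has $l^r$-norm $\lesssim1$. Dividing almost
optimal decompositions by $O$, we get analytic functions $U_k$, possibly
unbounded, with $\|\{\Delta_k(U_k)\}\|_{l^r}\lesssim1$.

The second family comes from level sets. By Lemma~\ref{split} and merging, some
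$\psi$ splits both the fixed array and an array of $O$ with constant $20$. Let
$\chi_k=\chi_{\{\psi<k\}}$ and $\delta_j=e^{-\gamma j}K(e^j,O)$. By \eqref{K},
$\|\{\delta_j\}\|_{l^r}\lesssim1$. Lemma~\ref{pieces} and \eqref{classJ} show
that the pieces $O_j=O\chi_{\{j\le\psi<j+1\}}$ satisfy
$$
\|O_j\|_E\lesssim e^{(\gamma-\alpha)j}\delta_j,\qquad
\|O_j\|_F\lesssim e^{-(\beta-\gamma)j}\delta_j .
$$
Since $t_k^\theta=e^{(\gamma-\alpha)k}$ and
$t_k^{1-\theta}=e^{(\beta-\gamma)k}$, summation gives
$$
\Delta_k(\chi_k)\lesssim\sum_{j<k}e^{-(\gamma-\alpha)(k-j)}\delta_j
+\sum_{j\ge k}e^{-(\beta-\gamma)(j-k)}\delta_j .
$$
The right-hand side is the convolution of $\{\delta_j\}$ with a summable
sequence. Therefore $\|\{\Delta_k(\chi_k)\}\|_{l^r}\lesssim1$.

The identity $OU_k-O\chi_k=O(1-\chi_k)-O(1-U_k)$ shows that
$$
t_k^{-\theta}J\bigl(t_k,O(U_k-\chi_k);E,F\bigr)
\le\Delta_k(U_k)+\Delta_k(\chi_k).
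$$
So \eqref{J}, applied to the couple $(E,F)$, yields
\begin{equation}\label{compare}
\Bigl\|O\sum_{-N<k\le N}(U_k-\chi_k)\Bigr\|_Z\lesssim1
\end{equation}
with a constant independent of $N$, of $z$ and of the array. Now set
$$
\varphi=\max(-N,\min(\psi,N)),\qquad\Phi=N-\sum_{-N<k\le N}U_k .
$$
For $|k|\le N$ the truncation increases neither $(k-\psi)_+$ nor $(\psi-k)_+$.
Hence $\varphi\in\mathcal A_N$ and $\varphi-\Phi\in\mathcal D$. The integer
part of $\varphi$ equals $N-\sum_{-N<k\le N}\chi_k$, so $\varphi-\Phi$ differs
from the sum in \eqref{compare} by at most $1$. As $|z|\le|O|$, we conclude
that $\|z(\varphi-\Phi)\|_Z\lesssim1$.

Lemma~\ref{separation} now provides $\varphi_N\in\mathcal A_N$ and an analytic
$\Phi_N$ with $|\varphi_N-\Phi_N|\lesssim1$. The function $\Phi_N$ is bounded,
so \eqref{bmo} gives $\|\varphi_N\|_*\lesssim1$ uniformly in $N$.

It remains to let $N\to\infty$. Choose strictly positive $x'\in X'$ and
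$y'\in Y'$. By \eqref{splitting} with $k=0$, the sequence $\varphi_N$ is
bounded in $\Leb1$ of the finite measure with density $\sigma\min(x',y')$.
Koml\'os's theorem \cite{Ko} says that such a sequence has a subsequence whose
arithmetic means converge a.e.\ to a finite limit $\varphi$. Deleting finitely
many terms does not change this limit. The bound on $\|\cdot\|_*$ and the
inequalities \eqref{splitting} for a fixed $k$ are convex conditions. They
survive convergence a.e., by Fatou's lemma and the Fatou property respectively.
So $\varphi$ satisfies all of them, and Proposition~\ref{key} is proved.

\begin{lemma}\label{consequences}
Under the assumptions of Theorem~\ref{main}, property {\rm(S)} implies {\rm(d)}
and {\rm(e)}.
\end{lemma}

For (d), apply (S) to the constant array $(f,g)$. Then \eqref{level} follows
from \eqref{splitting}, because $\chi_{\{\varphi\le s\}}\le(k-\varphi)_+$ for
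$k=\lceil s\rceil+1$, and $\chi_{\{\varphi>s\}}\le(\varphi-k)_+$ for
$k=\lfloor s\rfloor-1$.

For (e), let $E=(X,Y)_{\alpha,p}$, $F=(X,Y)_{\beta,q}$ and
$\|f\|_E=\|g\|_F=1$. Merge an array of $f$ with an array of $g$, take $\varphi$
from (S), and put
$$
w=K(e^\varphi,f)\big/K(e^\varphi,g).
$$
The functions $s\mapsto\log K(e^s,f)$ and $s\mapsto\log K(e^s,g)$ are
$1$-Lipschitz, so $\|\log w\|_*\le2\|\varphi\|_*$. On
$A_k=\{k\le\varphi<k+1\}$ we have $w\asymp K(e^k,f)/K(e^k,g)$. Thus
Lemma~\ref{pieces} gives
$$
J(e^k,wg\chi_{A_k})\lesssim K(e^k,f),\qquad
J(e^k,w^{-1}f\chi_{A_k})\lesssim K(e^k,g).
$$
By \eqref{J} and \eqref{K}, $\|wg\|_E\lesssim1$ and $\|f/w\|_F\lesssim1$. The
functions
$$
u=|f|+w|g|+\sigma\min(1,w),\qquad v=u/w
$$
are then the majorants required in (e).

\medskip
We can now assemble the theorem. By Theorem~\ref{bounded} and
Lemma~\ref{cutoff}, conditions (a) and (b) are equivalent. By
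Lemma~\ref{cutoff}, Proposition~\ref{key} and Lemma~\ref{consequences},
$$
\text{(b)}\Rightarrow\text{(c)}\Rightarrow\text{(S)}\Rightarrow\text{(d)}
\Rightarrow\text{(b)},\qquad\text{(S)}\Rightarrow\text{(e)}.
$$
Finally, if (e) holds, then the couple $((X,Y)_{\alpha,p},(X,Y)_{\beta,q})$ is
level \BMO-regular, so it satisfies (c) by Lemma~\ref{cutoff}. The second case
of Proposition~\ref{key} then gives (S). Theorem~\ref{main} is proved.

\section{Proof of Proposition \ref{example}}\label{s:example}

Of the preceding results, only Lemma~\ref{cutoff} is needed here. Equip $Y$
with the norm
$$
\|g\|_Y=\sup_{m(A)>0}m(A)^{-1/2}\int_A|g|+\|g\chi_{(0,\pi)}\|_2 .
$$
Then $\|g\|_Y\le2\|g\|_2$. Both lattices have the Fatou property, and property
$(*)$ is obtained by adding a constant to the modulus of a function.

Let $\|f\|_\infty=\|g\|_Y=1$ and $\varphi=\log Mg$, where $M$ is the
Hardy--Littlewood maximal operator. By the Coifman--Rochberg theorem \cite{CR},
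$\|\log Mg\|_*$ is bounded by an absolute constant. Since $|g|\le Mg$ and $M$
is bounded on $\Leb{2,\infty}$, we have
$$
\|g\chi_{\{\varphi\le s\}}\|_\infty\le e^s,\qquad
\|f\chi_{\{\varphi>s\}}\|_Y\le2\,m(\{Mg>e^s\})^{1/2}\lesssim e^{-s}.
$$
So $(X,Y)$ is level \BMO-regular, and therefore \AK-stable.

Suppose that the couple were \BMO-regular, and take majorants $u$, $v$ for
$f=1$ and $g(x)=|x|^{-1/2}\chi_{(-\pi,0)}(x)$. Then $\log u$ is bounded, so
$\log v\in\BMO$. Hence the averages of $\log v$ over $(-\delta,0)$ and over
$(0,\delta)$ differ by at most a constant $C$ independent of
$\delta\in(0,\pi)$. The first average is at least $-\frac12\log\delta$. By
Jensen's inequality,
$$
\int_0^\delta v^2\,dx\ge
\delta\exp\Bigl(\frac2\delta\int_0^\delta\log v\,dx\Bigr)\ge e^{-2C}.
$$
But $v\in Y$ is square integrable on $(0,\pi)$, so the left-hand side tends to
$0$ with $\delta$. This contradiction proves Proposition~\ref{example}.

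\section{Concluding remarks}

Both properties in Proposition~\ref{example} are symmetric in $X$ and $Y$, and
$\Leb\infty$ is $p$-convex for every $p$. So the example also contradicts
Theorem~6 and Corollary~8 of \cite{R14}.

We have kept to Banach lattices, which is the setting of the main theorem of
\cite{R14}; the proof of Lemma~\ref{separation} needs $Z$ to be normed. For
discrete $\Omega$, \cite[Theorem~2.7]{R18} also covers certain quasi-Banach
couples and lists further equivalent conditions. Among them are the
\BMO-regularity of a lattice $(\Leb1,X'Y)_{\delta,q}$ and the inclusion
$(X^{1-\theta}Y^\theta)_A\subset(X_A,Y_A)_{\theta,\infty}$. Those additions are
not reproved here.

\end{document}
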